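\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\d{\partial}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\operatorname{Ker}}
\def\id{\mathrm{id}}
\def\Q{\mathbb{Q}}

\begin{document}
\title{A short proof of the lifting theorem for DG modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B=A\langle X\mid dX=t\rangle$, where $X$ is a divided power variable of even degree $n>0$, and let $N$ be a semi-free DG $B$-module. Ono and Yoshino proved that $N$ lifts to $A$ if it is bounded below and $\Ext_B^{n+1}(N,N)=0$, and that any two liftings are isomorphic if $\Ext_B^n(N,N)=0$. We give short, self-contained proofs of both statements. The lifting is the kernel of a connection on $N$, and uniqueness comes from a single identity of operators.
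\end{abstract}
\maketitle

\section{introduction}

A lifting problem asks whether a given module comes from another ring by extension of scalars. Criteria in terms of self-extensions were found by M.~Auslander, S.~Ding and \O.~Solberg \cite{ADS} for modules, and by Y.~Yoshino \cite{Y} for complexes. For DG modules, the adjunction of a variable of odd degree was treated in \cite{NS,NY}, and that of a variable of even degree by M.~Ono and Y.~Yoshino \cite{OY}.

Let $A\to B$ be a homomorphism of DG algebras. A {\it lifting} of a DG $B$-module $N$ is a DG $A$-module $M$ for which the DG $B$-modules $B\otimes_AM$ and $N$ are isomorphic, and $N$ is {\it liftable} to $A$ if it has one. Our purpose is to give a simpler proof of the main theorem of \cite{OY}, which reads as follows.

\vspace{6pt}
\noindent
{\bf Theorem.}\ (Theorem \ref{main} and Theorem \ref{unique})
{\it
Let $R$ be a commutative ring, $A$ a DG $R$-algebra, and $B=A\langle X\mid dX=t\rangle$ with $n=|X|$ even and positive. The following hold for every semi-free DG $B$-module $N$.
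\begin{enumerate}
\item[$(1)$] If $N$ is bounded below and $\Ext_B^{n+1}(N,N)=0$, then $N$ has a lifting to $A$.
\item[$(2)$] If $\Ext_B^{n}(N,N)=0$, then any two liftings of $N$ are isomorphic as DG $A$-modules.
\end{enumerate}
}
\vspace{6pt}

We also recover the precise form of (1) given in \cite[Theorem 4.7]{OY}: for bounded below $N$, liftability is equivalent to the vanishing of one class $[\Delta_N]\in\Ext_B^{n+1}(N,N)$.

The earlier proofs of (1) look for a basis of $N$ in which the matrix of the differential does not involve $X$. In \cite{OY} one expands maps in divided powers of $X$, defines a $j$-operator on these expansions, and proves product and conjugation formulas for it. One then solves an equation $j(\varphi)=\varphi\gamma$ recursively, proves that $\varphi$ is invertible, and conjugates the differential by $\varphi$. A second proof, by S.~Nasseh, Ono and Yoshino \cite[\S\S 3--5]{NOY1}, also covers variables of odd degree. It extends the $j$-operators to an algebra of operators on $N$ and characterizes them among certain derivations of that algebra. The same authors later used connections in \cite{NOY2,NOY3} to characterize na\"{\i}ve liftability, that is, the splitting of $B\otimes_AN\to N$. The link from that property to an actual lifting is \cite[Theorem 6.8]{NOY1}.

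The present proof needs no $j$-operator, no expansion of maps and no change of basis. The vanishing of $\Ext_B^{n+1}(N,N)$ lets $d/dX$ act on $N$ by an operator $\nabla$ commuting with the differential $\d$, and
$$
M=\Ker\nabla
$$
is already a lifting. For (2), we observe that every lifting is isomorphic to one fixed graded quotient of $N$, with differential induced by $\d-t\nabla$ for a suitable $\nabla$. A homotopy $h$ between two choices of $\nabla$ then gives the isomorphism $\id+th$.

Several ingredients are known. The derivation $d/dX$ goes back to J.~Tate \cite{T}. Lemma \ref{obstruction} is the usual Atiyah class argument, developed for DG modules in \cite[\S 4]{NOY2} and \cite[\S\S 4--5]{NOY3}. Proposition \ref{kernel} is a DG form of the fact that a graded module with connection over a divided power algebra is extended from the coefficient ring; see R.~Nagpal and A.~Snowden \cite[Proposition 3.2]{NaSn}. Correcting a map by $t$ times a homotopy is an idea from the proof of \cite[Theorem 4.9]{OY}. What we add is the description of liftings by $\Ker\nabla$ and by $\d-t\nabla$, which makes the rest of the earlier arguments unnecessary. These references are given for credit only, and everything we use from them is proved below.

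We fix notation in \S 2, discuss connections in \S 3, and prove the theorem in \S 4.

\section{Preliminary on DG modules over $A\langle X\rangle$}

Our conventions are those of \cite{OY}. Elements are taken to be homogeneous, and all maps are $R$-linear. A DG $R$-algebra $A$ is non-negatively graded and graded commutative, satisfies $a^2=0$ for $|a|$ odd, and has a differential $d$ of degree $-1$. A DG module $N$ is a $\mathbb{Z}$-graded left module whose differential satisfies $\d(ax)=(da)x+(-1)^{|a|}a\,\d x$. It is {\it bounded below} if $N_i=0$ for $i\ll0$. It is {\it semi-free} if its underlying graded module has a basis $\bigsqcup_{i\ge0}E_i$ such that each $\d(E_i)$ lies in the span of the $E_j$ with $j<i$.

Throughout, $n$ is a positive even integer and $t\in A$ is a cycle of degree $n-1$. In particular $t^2=0$. The DG algebra $B=A\langle X\mid dX=t\rangle$ is $\bigoplus_{i\ge0}X^{(i)}A$, free over $A$ on elements $X^{(i)}$ of degree $in$, with
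$$
X^{(0)}=1,\qquad X^{(i)}X^{(j)}=\binom{i+j}{i}X^{(i+j)},\qquad dX^{(i)}=tX^{(i-1)}.
$$
Here $X^{(i)}=0$ for $i<0$. For a graded $A$-module $M$, each element of $B\otimes_AM$ is therefore uniquely a finite sum $\sum_iX^{(i)}\otimes m_i$ with $m_i\in M$.

The {\it derivative} of $b=\sum_iX^{(i)}a_i$ is $b'=\sum_iX^{(i-1)}a_i$. It vanishes on $A$, preserves the parity of degrees, and satisfies
\begin{equation}\label{derivative}
(bc)'=b'c+bc',\qquad (db)'=d(b').
\end{equation}
It suffices to check these on elements of the form $X^{(i)}a$. The first is then Pascal's rule, and both sides of the second equal $X^{(i-2)}ta+X^{(i-1)}da$.

A graded map $f:N\to N$ on a DG $B$-module is {\it $B$-linear} if $f(bx)=(-1)^{|f||b|}bf(x)$. Such maps form the complex $\Hom_B(N,N)$, with differential $f\mapsto\d f-(-1)^{|f|}f\d$. For semi-free $N$ one has, by definition,
$$
\Ext_B^i(N,N)=H_{-i}(\Hom_B(N,N)).
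$$

\section{connections}

\begin{dfn}
A {\it connection} on a DG $B$-module $N$ is a map $\nabla:N\to N$ of degree $-n$ such that
$$
\nabla(bx)=b'x+b\,\nabla x\qquad(b\in B,\ x\in N).
$$
We call it a {\it DG connection} if moreover $\nabla\d=\d\nabla$.
\end{dfn}

\begin{rem}\label{basic}
The following are immediate from the definition and (\ref{derivative}).
\begin{enumerate}
\item A connection is $A$-linear. If $\nabla$ is one connection on $N$, then the connections on $N$ are exactly the maps $\nabla+g$ with $g$ a $B$-linear map of degree $-n$.
\item If $N$ has a graded $B$-basis $\{e_\lambda\}$, then $\sum b_\lambda e_\lambda\mapsto\sum b_\lambda'e_\lambda$ is a connection.
\item If $M$ is a DG $A$-module, then $\nabla_M(b\otimes m)=b'\otimes m$ defines a DG connection on $B\otimes_AM$.
\end{enumerate}
\end{rem}

\begin{lem}\label{obstruction}
Let $N$ be a semi-free DG $B$-module, choose a connection $\nabla$ on it, and put $\Delta_N=\nabla\d-\d\nabla$. Then $\Delta_N$ is a cycle in $\Hom_B(N,N)$. Its class $[\Delta_N]\in\Ext_B^{n+1}(N,N)$ does not depend on $\nabla$, and it is zero if and only if $N$ has a DG connection.
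\end{lem}

\begin{proof}
For $b\in B$ and $x\in N$ we have
\begin{align*}
\nabla\d(bx)&=(db)'x+(db)\nabla x+(-1)^{|b|}\left(b'\,\d x+b\,\nabla\d x\right),\\
\d\nabla(bx)&=d(b')x+(db)\nabla x+(-1)^{|b|}\left(b'\,\d x+b\,\d\nabla x\right).
\end{align*}
Subtracting and using (\ref{derivative}), we see that the map $\Delta_N$, of odd degree $-n-1$, is $B$-linear. It is a cycle because $\d\Delta_N=\d\nabla\d=-\Delta_N\d$. Replacing $\nabla$ by $\nabla+g$ replaces $\Delta_N$ by $\Delta_N-(\d g-g\d)$. By Remark \ref{basic}(1), the cycles arising from connections are thus exactly the representatives of the class $[\Delta_N]$. This proves the remaining assertions.
\end{proof}

\begin{rem}
This is the class defined in \cite{OY}. Indeed, take $\nabla$ as in Remark \ref{basic}(2) and write $\d e_\lambda=\sum_\mu b_{\lambda\mu}e_\mu$. Then $\Delta_N(e_\lambda)=\sum_\mu b_{\lambda\mu}'e_\mu$, so $\Delta_N$ is the map denoted there by $j(\d^N)$.
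\end{rem}

\section{main results}

Existence of liftings rests on the following proposition.

\begin{prop}\label{kernel}
Let $\nabla$ be a DG connection on a bounded below DG $B$-module $N$. Then $M=\Ker\nabla$ is a lifting of $N$.
\end{prop}

\begin{proof}
As $\nabla$ is $A$-linear and commutes with $\d$, its kernel $M$ is a DG $A$-submodule of $N$. Hence multiplication $\mu:B\otimes_AM\to N$ is a DG $B$-homomorphism. We show that it is bijective, using that
$$
\nabla(X^{(i)}m)=X^{(i-1)}m\qquad(m\in M).
$$

If $\sum_{i=0}^kX^{(i)}m_i=0$ with $m_i\in M$, then applying $\nabla^k$ gives $m_k=0$. Repeating this, we find that all $m_i$ vanish. So $\mu$ is injective.

We prove that each $x\in N$ lies in the image of $\mu$ by induction on $|x|$, which is possible since $N$ is bounded below. As $|\nabla x|<|x|$, we may write $\nabla x=\sum_iX^{(i)}m_i$ with $m_i\in M$. Then $x-\sum_iX^{(i+1)}m_i$ is killed by $\nabla$, so it belongs to $M$. Hence $x$ lies in the image of $\mu$.
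\end{proof}

\begin{thm}\label{main}
A bounded below semi-free DG $B$-module $N$ is liftable to $A$ if and only if $[\Delta_N]=0$. In particular, it is liftable if $\Ext_B^{n+1}(N,N)=0$.
\end{thm}

\begin{proof}
By Remark \ref{basic}(3) and Proposition \ref{kernel}, $N$ is liftable if and only if it has a DG connection. Now apply Lemma \ref{obstruction}.
\end{proof}

We turn to uniqueness. Let $I=\bigoplus_{i\ge1}X^{(i)}A$, an ideal of the graded algebra $B$. The submodule $IN$ need not be stable under $\d$, but it is stable under a modified differential.

\begin{lem}\label{quotient}
Let $M$ be a DG $A$-module and $N=B\otimes_AM$. Then $\delta=\d-t\nabla_M$ preserves $IN$, and the natural map $M\to(N/IN,\delta)$ is an isomorphism of DG $A$-modules.
\end{lem}

\begin{proof}
We have $IN=\bigoplus_{i\ge1}X^{(i)}\otimes M$ and $\delta(X^{(i)}\otimes m)=X^{(i)}\otimes\d m$.
\end{proof}

\begin{thm}\label{unique}
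Let $N$ be a semi-free DG $B$-module with $\Ext_B^n(N,N)=0$. Then any two liftings $M_1$ and $M_2$ of $N$ are isomorphic as DG $A$-modules.
\end{thm}

\begin{proof}
For $k=1,2$, transport $\nabla_{M_k}$ along an isomorphism $B\otimes_AM_k\cong N$ to a DG connection $\nabla_k$ on $N$, and put $\delta_k=\d-t\nabla_k$. Lemma \ref{quotient} gives $M_k\cong(N/IN,\delta_k)$.

The difference $\nabla_1-\nabla_2$ is a cycle of degree $-n$ in $\Hom_B(N,N)$. Hence
$$
\nabla_1-\nabla_2=\d h+h\d
$$
for a $B$-linear map $h$ of odd degree $1-n$. Multiplication by $t$ commutes with $\nabla_k$, anticommutes with $\d$ and $h$, and has square zero. Therefore the $B$-linear map $u=\id+th$ of degree $0$ has inverse $\id-th$, and
$$
\delta_2u-u\delta_1=t\,(\nabla_1-\nabla_2-\d h-h\d)=0.
$$
Being $B$-linear, $u$ and $u^{-1}$ preserve $IN$. So $u$ induces an isomorphism of DG $A$-modules $(N/IN,\delta_1)\to(N/IN,\delta_2)$.
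\end{proof}

\begin{rem}
In \cite{NOY2} a lifting is required to be semi-free. This is automatic in Theorem \ref{main}. By Lemma \ref{quotient}, a lifting $M$ is isomorphic to $N/IN$ as a graded module over $B/I=A$, so it is free and bounded below. Since $A$ is non-negatively graded, grouping the elements of a basis by degree shows that $M$ is semi-free.
\end{rem}

Boundedness entered the proof of the theorem only through the induction in Proposition \ref{kernel}. It cannot be omitted.

\begin{ex}
Take $A=R=\Q$ and $t=0$, so that $B=\Q[X]$ with zero differential. Let $N$ be the semi-free DG $B$-module with basis $\{e_i,f_i\}_{i\ge0}$, where
$$
|e_i|=-in,\qquad |f_i|=1-in,\qquad \d e_i=0,\qquad \d f_i=e_i-Xe_{i+1}.
$$
The map $e_i\mapsto X^{-i}$, $f_i\mapsto0$ is a quasi-isomorphism from $N$ to $L=\Q[X,X^{-1}]$, so $\Ext_B(N,N)$ is the homology of $\Hom_B(N,L)$. The even maps $N\to L$ are given by their values on the $e_i$, and the odd maps by their values on the $f_i$. Up to sign, the differential from even to odd maps is $(y_i)_i\mapsto(y_i-Xy_{i+1})_i$. This is surjective because $X$ is invertible on $L$, and so $\Ext_B^{n+1}(N,N)=0$.

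If $M$ were a lifting of $N$, then $L\cong H(N)\cong B\otimes_\Q H(M)$ would be a free $B$-module. This is impossible, since $XL=L\ne0$.
\end{ex}

\end{document}
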